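\documentclass[reqno]{amsart}
\usepackage[top=2.8cm,left=3.5cm,right=3.5cm,bottom=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{thm2}{Theorem}
\newtheorem{conj2}{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\DCH}{\mathrm{DCH}}
\newcommand{\F}{\overline{\mathrm{F}}{}}
\newcommand{\g}{\mathfrak{g}}

\begin{document}

\title[A sum of squares and Bloch's conjecture]{Generic cycles, a sum of
squares, and the generalized Bloch conjecture for abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

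\begin{abstract}
We give a short proof of Vial's theorem that generically defined
correspondences on powers of complex abelian varieties satisfy the generalized
Bloch conjecture. A one-line identity in an exterior algebra replaces the
representation theory of the symplectic group, and no projectors or
specialization are needed. The same identity gives Vial's companion theorem on
polynomials in symmetric divisors when there is no simple factor of type~III.
For type~III we point out a gap in the original argument, and we show that the
companion statement is equivalent to a case of the Hodge conjecture.
\end{abstract}

\maketitle

\section*{Introduction}

Varieties are defined over $\C$, Chow groups are tensored with $\Q$, and
$\HH^*(X)$ stands for $\HH^*(X,\C)$. A correspondence
$\gamma\in\CH^*(X\times Y)$ between smooth projective varieties induces maps
$\gamma_*:\CH_*(X)\to\CH_*(Y)$ and $\gamma^*:\HH^*(Y)\to\HH^*(X)$. We say that
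$\gamma$ has \emph{Hodge coniveau $\geq n$} if
\[
\gamma^*\HH^*(Y)\subseteq \F^n:=\bigoplus_{p\geq 0,\ q\geq n}\HH^{p,q}(X).
\]
In the usual notation, this is the condition
$\gamma^*\HH^*(Y,\Q)\subseteq\mathrm N_H^n\HH^*(X,\Q)$. When $\gamma^*$
preserves degrees, it says that $\gamma^*\HH^{i,j}(Y)=0$ for $j<n$. The method
of Bloch and Srinivas \cite{bs} derives such vanishing from the action of
$\gamma$ on cycles of small dimension. In the other direction one expects the
following.

\begin{conj2}[Generalized Bloch conjecture]
A correspondence $\gamma\in\CH^{\dim X}(X\times X)$ of Hodge coniveau $\geq n$
acts nilpotently on $\CH_r(X)$ for $r<n$.
\end{conj2}

Vial \cite{vial} studied this conjecture for two classes of correspondences
between abelian varieties. The purpose of this note is to simplify his proofs.

\subsection{Generically defined cycles}
Let $A$ be a polarized abelian variety of dimension $g$ and degree $d^2$. A
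cycle on $A^k$ is \emph{generically defined} if it extends to the $k$-th fiber
power of the universal family over the moduli space $\mathcal A_{g,d,N}$, for
some level $N\geq3$. Our main goal is the following statement, which contains
\cite[Theorem~1]{vial}.

\begin{thm2}[{Vial \cite[Theorem 2.15]{vial}}]\label{T:main}
Let $A$ be a polarized abelian variety, and let
$\gamma\in\CH^*(A^l\times A^m)$ be generically defined and of Hodge coniveau
$\geq n$.
\begin{enumerate}
\item If $l=m$ and $\gamma$ has codimension $m\dim A$, then $\gamma_*$ is
nilpotent on $\CH_r(A^m)$ for all $r<n$.
\item If $\gamma$ is symmetrically distinguished, then $\gamma_*\CH_r(A^l)=0$
for all $r<n$.
\end{enumerate}
\end{thm2}

The image of a morphism of variations of Hodge structure has locally constant
Hodge numbers. The coniveau hypothesis can therefore be checked at any point of
the connected component of the moduli space containing $A$.

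The proof in \cite{vial} starts from the generalized Hodge conjecture for powers
of a very general abelian variety. This is a theorem of Hazama \cite{hazama},
proved by decomposing tensor representations of the symplectic group. Vial then
builds generically defined projectors onto the coniveau filtration out of
Kleiman's projectors, specializes them, and concludes with the theorems of
Kimura and O'Sullivan.

We keep his last step and replace the rest, working on the given variety
$X=A^l$ throughout. A sum of squares shows that a class killed by the
Kodaira--Spencer operators and by the adjoints of the divisor classes is
holomorphic (Lemma~\ref{L:squares}). Taking an orthogonal complement then puts
the image of $\gamma^*$ in the $n$-th power of the ideal generated by divisors
(Proposition~\ref{P:ideal}). Finally, a product of $n$ divisors annihilates
every cycle of dimension less than $n$ (Proposition~\ref{P:lift}). The argument
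uses no highest weights, no Weyl construction and no invariant theory. Its only
inputs on algebraic cycles are the three general facts in
Theorem~\ref{T:inputs}. None of them concerns coniveau, and all three are also
used in \cite{vial}.

Proposition~\ref{P:ideal} is in substance Hazama's theorem, so what we
contribute there is the proof. The operators involved are familiar from Howe's
skew duality \cite{howe} and from the work of Looijenga--Lunts \cite{ll} and
Moonen \cite{moonen}. Our identity is of the kind that compares the Casimir
operators of a dual pair, and we use it as in Bochner's vanishing argument. We
do not know of an earlier application of it to coniveau.

\subsection{Lefschetz sub-representations}
For an abelian variety $X$, write $\R^*(X)\subseteq\CH^*(X)$ for the algebra of
polynomials in symmetric divisors. Call a CM abelian variety $X_0$ (possibly
zero) \emph{transitive} if $\Aut(\C)$ acts transitively on the CM types of the
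center of $\End^0(X_0)$. Powers of a CM surface and products of powers of three
CM elliptic curves are transitive (Lemma~\ref{L:cm}).

\begin{thm2}\label{T:lef}
Let $X$ be isogenous to $X_0\times X_1$, where $X_0$ is a transitive CM abelian
variety and the simple factors of $X_1$ have Albert type I or II. Let $Y$ be an
abelian variety. If $\gamma\in\R^*(X\times Y)$ has Hodge coniveau $\geq n$, then
$\gamma_*\CH_r(X)=0$ for all $r<n$.
\end{thm2}

This recovers \cite[Theorem 3.14]{vial}, without Abdulali's results on CM Hodge
structures, but with one exception: that statement also allows factors of
type~III. We do not prove the type~III case unconditionally. In
\S\ref{S:III} we explain why the argument of \cite{vial} does not cover it
either, and we prove that it is equivalent to the algebraicity of certain
exceptional Hodge classes.

Sections \ref{S:prelim} and \ref{S:generic} contain the whole proof of
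Theorem~\ref{T:main}.

\section{Preliminaries}\label{S:prelim}

\subsection{Cycles on abelian varieties}

\begin{thm}\label{T:inputs}
Let $X$ be a complex abelian variety.
\begin{enumerate}[(a)]
\item \emph{(Lieberman \cite{lieberman})} Homological and numerical equivalence
agree on $X$.
\item \emph{(Kimura \cite{kimura})} A numerically trivial element of
$\CH^{\dim X}(X\times X)$ is nilpotent under composition.
\item \emph{(O'Sullivan \cite{osullivan})} Every numerical class of cycles on
$X$ has a unique symmetrically distinguished representative in $\CH^*(X)$. These
representatives form a graded sub-algebra $\DCH^*(X)$ containing $\R^*(X)$, and
they are preserved by pull-back and push-forward along homomorphisms.
\end{enumerate}
\end{thm}

\subsection{From cohomology to Chow groups}
Let $I_X\subseteq\HH^*(X)$ be the ideal generated by the divisor classes.

\begin{prop}\label{P:lift}
Let $X$ and $Y$ be abelian varieties, and let $\gamma\in\CH^*(X\times Y)$
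satisfy $\gamma^*\HH^*(Y)\subseteq I_X^n$. Let $r<n$.
\begin{enumerate}
\item If $X=Y$ and $\gamma$ has codimension $\dim X$, then $\gamma_*$ is
nilpotent on $\CH_r(X)$.
\item If $\gamma$ is symmetrically distinguished, then $\gamma_*\CH_r(X)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $B\subseteq\HH^*(X\times Y,\Q)$ be the algebra of algebraic classes. Its
intersection pairing is non-degenerate by Theorem~\ref{T:inputs}(a). Let $J$ be
the ideal of $B$ generated by the products $p_X^*(D_1\cdots D_n)$ of $n$ divisor
classes on $X$. If $\beta\in B$ is orthogonal to $J$, then each
$p_X^*(D_1\cdots D_n)\,\beta$ is orthogonal to $B$, hence zero. By the K\"unneth
formula $[\gamma]\in I_X^n\otimes\HH^*(Y)$, so $[\gamma]\,\beta=0$. Thus
$[\gamma]\in J^{\perp\perp}=J$. In other words, $\gamma$ is homologous to a
finite sum
\[
\gamma'=\sum_s p_X^*(D_{s,1}\cdots D_{s,n})\cdot\delta_s .
\]
We choose the divisors $D_{s,i}$ and the cycles $\delta_s$ to be symmetrically
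distinguished, and $\gamma'$ to be homogeneous if $\gamma$ is. For
$\alpha\in\CH_r(X)$, we have
\[
\gamma'_*\alpha=\sum_s(\delta_s)_*(D_{s,1}\cdots D_{s,n}\cdot\alpha)=0,
\]
since $r<n$. So $\gamma$ acts on $\CH_r(X)$ as $\gamma-\gamma'$ does. This
difference is nilpotent in case~(1) by Theorem~\ref{T:inputs}(b), and zero in
case~(2) by Theorem~\ref{T:inputs}(c).
\end{proof}

\section{Generically defined cycles}\label{S:generic}

\subsection{A sum of squares}\label{S:squares}
Consider the complex exterior algebra on generators $x_{ai}$ and $y_{ai}$, with
$1\leq a\leq g$ and $1\leq i\leq l$. Give it the Hermitian product for which the
monomials are orthonormal. We identify an element with the operator of left
multiplication by it, and we write $\dagger$ for adjoints. If $u$ and $v$ are
generators, then $u^\dagger$ is the contraction $\partial/\partial u$, and
\[
uv=-vu,\qquad u^\dagger v^\dagger=-v^\dagger u^\dagger,\qquad
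u^\dagger v+vu^\dagger=\delta_{uv}.
\]
Define
\[
e_{ab}=\sum_i x_{ai}\,y_{bi}^\dagger,\qquad
\ell_{ij}=\sum_a x_{ai}\,y_{aj},\qquad
\theta_{ab}=e_{ab}+e_{ba},\qquad D_{ij}=\ell_{ij}+\ell_{ji}.
\]

\begin{lem}\label{L:squares}
If $\theta_{ab}w=0$ and $D_{ij}^\dagger w=0$ for all $a,b,i,j$, then $w$
involves none of the $y_{ai}$.
\end{lem}

\begin{proof}
The relations above give
\[
y_{aj}x_{bj}^\dagger\,x_{ai}y_{bi}^\dagger
+x_{ai}y_{aj}\,y_{bi}^\dagger x_{bj}^\dagger
=y_{aj}\big(x_{bj}^\dagger x_{ai}+x_{ai}x_{bj}^\dagger\big)y_{bi}^\dagger
=\delta_{ab}\delta_{ij}\,y_{ai}y_{ai}^\dagger .
\]
Summing over $a,b,i,j$, we obtain
\begin{equation}\label{E:identity}
\sum_{a,b}e_{ba}^\dagger e_{ab}+\sum_{i,j}\ell_{ij}\ell_{ji}^\dagger
=\sum_{a,i}y_{ai}y_{ai}^\dagger .
\end{equation}
Apply this to $w$ and take the Hermitian product with $w$. As
$e_{ba}w=-e_{ab}w$ and $\ell_{ji}^\dagger w=-\ell_{ij}^\dagger w$, the result is
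\[
\sum_{a,b}\|e_{ab}w\|^2+\sum_{i,j}\|\ell_{ij}^\dagger w\|^2
+\sum_{a,i}\|y_{ai}^\dagger w\|^2=0 .
\]
Hence $y_{ai}^\dagger w=0$ for all $a$ and $i$.
\end{proof}

\subsection{Hodge coniveau and the ideal of divisors}
Let $A$ be an abelian variety of dimension $g$ with polarization
$\omega\in\HH^{1,1}(A)$. Choose bases $(x_a)$ of $\HH^{1,0}(A)$ and $(y_a)$ of
$\HH^{0,1}(A)$ such that $\omega=\sum_a x_ay_a$. Let $X=A^l$, with projections
$p_i:X\to A$. Setting $x_{ai}=p_i^*x_a$ and $y_{ai}=p_i^*y_a$ identifies
$\HH^*(X)$ with the algebra of \S\ref{S:squares}. The subspace $\F^n$ is spanned
by the monomials containing at least $n$ of the $y_{ai}$, and
\[
D_{ij}=(p_i+p_j)^*\omega-p_i^*\omega-p_j^*\omega
\]
is a divisor class.

Let $\g=\mathfrak{sp}_{2g}(\C)$ be the Lie algebra of endomorphisms of
$\HH^1(A)$ that annihilate $\omega$. It acts diagonally on $\HH^1(X)$, and by
derivations on $\HH^*(X)$. It kills the classes $D_{ij}$, so it commutes with
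the operators $D_{ij}$. Being closed under conjugate transposition, it also
commutes with the $D_{ij}^\dagger$. Finally, $e_{ab}$ is the derivation induced
by the map sending $y_b$ to $x_a$ and the other basis vectors to zero. Thus
$\theta_{ab}\,\omega=x_bx_a+x_ax_b=0$, that is, $\theta_{ab}\in\g$.

\begin{prop}\label{P:ideal}
Every $\g$-stable subspace of $\F^n$ is contained in $I_X^n$.
\end{prop}

\begin{proof}
Let $N^n$ be the largest $\g$-stable subspace of $\F^n$. We first show that the
$\g$-stable subspace
\[
K=N^1\cap\bigcap_{i,j}\ker D_{ij}^\dagger
\]
is zero. Each $\theta_{ab}$ lowers the degree in the $y$'s by one. If $K\neq0$,
then applying these operators to a non-zero vector for as long as the result
stays non-zero gives $0\neq w\in K$ killed by all of them. By
Lemma~\ref{L:squares}, $w$ involves no $y_{ai}$. This contradicts $w\in\F^1$.

Now let $n\geq1$. The operators $D_{ij}$ and $D_{ij}^\dagger$ commute with $\g$
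and have Hodge types $(1,1)$ and $(-1,-1)$. Hence $D_{ij}N^{n-1}\subseteq N^n$
and $D_{ij}^\dagger N^n\subseteq N^{n-1}$. If $w\in N^n$ is orthogonal to
$\sum D_{ij}N^{n-1}$, then
$\|D_{ij}^\dagger w\|^2=\langle w,D_{ij}D_{ij}^\dagger w\rangle=0$ for all
$i,j$, so $w\in K=0$. Therefore $N^n=\sum D_{ij}N^{n-1}$, and
$N^n\subseteq I_X^n$ by induction.
\end{proof}

\subsection{Generically defined cycles and the generalized Bloch conjecture}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Since $\gamma$ extends over the moduli space, its class is invariant under
monodromy. The monodromy group is the level-$N$ congruence subgroup of
$\Aut(\HH^1(A,\Z),\omega)$, which is Zariski dense in the symplectic group.
(It contains a power of each rational transvection, and the logarithms of these
span $\g\cong\mathrm{Sym}^2\HH^1(A)$.) So $\g$ annihilates $[\gamma]$, and
$\gamma^*\HH^*(A^m)$ is a $\g$-stable subspace of $\F^n$. It lies in $I_X^n$ by
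Proposition~\ref{P:ideal}, and Proposition~\ref{P:lift} gives both assertions.
\end{proof}

\section{Lefschetz representations}\label{S:lef}

\subsection{The Lefschetz group}\label{S:group}
The \emph{Lefschetz group} $L(X)$ of a polarized abelian variety $X$ is the
centralizer of $\End^0(X)$ in $\mathrm{Sp}(\HH_1(X,\Q))$. It is a reductive
$\Q$-group, not always connected, and it contains the Hodge group. Put
$G=L(X)(\C)$. We use the following facts from \cite{murty} and
\cite[\S\S1--3]{milne}.
\begin{enumerate}[(L1)]
\item The invariants of $L(X)$ in $\HH^*(X^k,\Q)$ are the polynomials in divisor
classes. (Theorem~\ref{T:lef} needs this only in degree $2$.)
\item The group $L(X)$ is the product of the Lefschetz groups of the pairwise
non-isogenous simple factors of $X$.
\item Suppose each simple factor is CM or of type I, II or III. Then
$G=\prod_tG_t$ and $\HH^1(X)=\bigoplus_tV_t^{\oplus l_t}$, where $G$ acts on
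$V_t$ through $G_t$. We have $G_t=\mathrm{Sp}(V_t)$ for types I and II, and
$G_t=\mathrm O(V_t)$ for type III. In the CM case, $V_t$ is a plane on which
$G_t=\C^\times$ acts with weights $1$ and $-1$.
\end{enumerate}
We call the summands $V_t^{\oplus l_t}$ \emph{blocks}. The circle defining the
Hodge structure lies in $G$. The Hodge decomposition therefore comes from
decompositions $V_t=V_t^{1,0}\oplus V_t^{0,1}$, whose summands are isotropic in
the symplectic and orthogonal cases. In those cases we choose dual bases $(x_a)$
and $(y_a)$ of the two summands. In the CM case we choose generators $x$ and $y$
of the two lines, and let $\chi_t$ be the character of $x$. If $X_0$ is the CM
part of $X$, the characters $\chi_t^{\pm1}$ of the torus $T=L(X_0)(\C)$
correspond $\Aut(\C)$-equivariantly to the homomorphisms from the center of
$\End^0(X_0)$ to $\C$. A CM type is a choice of one sign for each $t$.

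\begin{lem}\label{L:cm}
Products of powers of at most three CM elliptic curves, and powers of a CM
abelian surface, are transitive.
\end{lem}

\begin{proof}
Up to three distinct imaginary quadratic fields are linearly disjoint, because
the third quadratic subfield of the compositum of two of them is real. This
settles the first case, and with it the case of non-simple surfaces. The quartic
CM field of a simple surface is not biquadratic \cite[\S8.4]{shimura}. Some
automorphism of $\C$ therefore permutes its embeddings cyclically, as
$\sigma\mapsto\tau\mapsto\bar\sigma\mapsto\bar\tau$, and it then permutes the
four CM types cyclically.
\end{proof}

\subsection{Lefschetz representations and the generalized Bloch conjecture}
Call a complex subspace of $\HH^*(X)=\HH^*(X,\Q)\otimes\C$ \emph{admissible} if
it is stable under $G$ and under $\Aut(\C)$. From now on, $N^n$ is the largest
admissible subspace of $\F^n$; it is graded by degree. The class of any
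$\gamma\in\R^*(X\times Y)$ is fixed by $L(X\times Y)$, which surjects onto
$L(X)$ by (L2). So if $\gamma$ has Hodge coniveau $\geq n$, then
\begin{equation}\label{E:image}
\gamma^*\HH^*(Y)\subseteq N^n .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:lef}]
By \eqref{E:image} and Proposition~\ref{P:lift}(2), it suffices to prove that
$N^n\subseteq I_X^n$. Let $\mathcal D=\HH^2(X)^G$ be the complex span of the
divisor classes. Declare the monomials in the bases of \S\ref{S:group} to be
orthonormal. Then $G$ is closed under adjoints, so the operators $D^\dagger$
with $D\in\mathcal D$ are exactly the contractions with $G$-invariant elements
of $\bigwedge^2\HH^1(X)^\vee$. Both $\mathcal D$ and $\mathcal D^\dagger$ are
thus spaces of $G$-equivariant operators defined over $\Q$. It follows that
$\mathcal DN^{n-1}\subseteq N^n$, that $\mathcal D^\dagger N^n\subseteq N^{n-1}$,
and that $K=N^1\cap\bigcap_{D\in\mathcal D}\ker D^\dagger$ is admissible. As in
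Proposition~\ref{P:ideal}, we get $N^n=\mathcal DN^{n-1}$ once we know that
$K=0$.

Suppose that $K\neq0$, and pick a $T$-eigenvector $0\neq w\in K$, with character
$\prod\chi_t^{m_t}$. By transitivity, we may replace $w$ by an
$\Aut(\C)$-conjugate for which all $m_t\geq0$. The operators $\theta_{ab}$ of
the symplectic blocks preserve $K$ and commute with $T$, so as before we may
also assume that they all kill $w$. The algebra $\HH^*(X)$ is the tensor product
of the exterior algebras of the blocks. Lemma~\ref{L:squares}, applied to one
factor at a time, shows that $w$ involves no $y$ from a symplectic block.

In a CM block, with generators $x_i,y_i$ for $1\leq i\leq l_t$, all the products
$x_iy_j$ lie in $\mathcal D$. Hence no monomial of $w$ contains both an $x_i$
and a $y_j$. In each monomial, the number of $x$'s minus the number of $y$'s
from this block is $m_t\geq0$. So no $y_j$ occurs. This contradicts $w\in\F^1$.
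\end{proof}

\subsection{Factors of type III}\label{S:III}
Suppose that $G_t=\mathrm O(V_t)$, with $\dim V_t=2h$. The line
$\bigwedge^{2h}V_t\subseteq\HH^{2h}(X)$ is fixed by the identity component
$G^\circ$, while $G_t$ acts on it by the determinant. Thus
$\HH^{2h}(X)^{G^\circ}$ is an admissible subspace of type $(h,h)$ that is not
contained in $I_X^h$. It contains Murty's exceptional Hodge classes
\cite{murty}. This shows that \cite[Theorem 3.7]{vial}, on which
\cite[Theorem 3.14]{vial} rests, fails in type~III. The reason is that the proof
of \cite[Lemma 3.8]{vial} omits the Young diagrams with more than $h$ rows. The
next proposition identifies exactly what is missing.

\begin{prop}\label{P:III}
Let $X$ be isogenous to $X_0\times X_1$, where $X_0$ is a transitive CM abelian
variety and the simple factors of $X_1$ have type I, II or III. The following
are equivalent.
\begin{enumerate}[(i)]
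\item The conclusion of Theorem~\ref{T:lef} holds for every power of $X$, and
for all $Y$, $\gamma$ and $n$.
\item Every $G^\circ$-invariant rational class on a power of $X$ is algebraic.
\end{enumerate}
\end{prop}

\begin{proof}
Both conditions pass to powers, so in each direction it is enough to prove the
conclusion for $X$ itself.

Assume (i). The $G^\circ$-invariant rational classes are Hodge classes. Let $W$
be the space of those of degree $2n$. It is stable under $L(X)$. By
reductivity and (L1), there is $\pi\in\R^{\dim X}(X\times X)$ such that $\pi^*$
is a projector onto $W$. By (i), $\pi_*\CH_r(X)=0$ for $r<n$. We claim that for
$r\leq n$ the cycle $\pi^{\circ r}$ is supported on $Z\times X$, for some $Z$ of
pure codimension $r$. This is clear for $r=0$. If it holds for some $r<n$, write
$\pi^{\circ r}=(j\times\mathrm{id})_*\rho$, where $j:\tilde Z\to X$ is a
desingularization of $Z$. Then $\rho_*\CH_0(\tilde Z)\subseteq\CH_r(X)$, so
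$\pi\circ\rho$ kills $\CH_0(\tilde Z)$. By \cite{bs}, $\pi\circ\rho$ is
supported over a divisor of $\tilde Z$, which gives the claim for $r+1$. For
$r=n$ we obtain $W\subseteq j_*\HH^0(\tilde Z,\Q)$, so $W$ consists of algebraic
classes.

Assume (ii). Here we use highest weights, in the manner of Hazama \cite{hazama}
and Abdulali \cite{abdulali}. Let $M$ be the sum of the images of all
$G^\circ$-equivariant maps $\HH^s(X^k)\to\HH^{s+2q}(X)$ with $q\geq n$. It is
admissible, and we claim that it contains $N^n$. Let $W$ be an irreducible
$G^\circ$-sub-representation of a graded piece of $N^n$. Move $W$ by $\Aut(\C)$
so that its CM weights are non-negative. Then move it by reflections in the
orthogonal factors, so that each component $\lambda_t$ of its highest weight is
a partition. Its highest weight vector has Hodge type $(p,q)$, with
$p-q=\sum|\lambda_t|$ and $q\geq n$. For each column of each $\lambda_t$, of
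length $c$ say, take the class $x_1\cdots x_c\in\bigwedge^cV_t$ on a separate
factor of a large power $X^k$. The product of these classes is a highest weight
vector in $\HH^{p-q}(X^k)$ of the same weight. Hence $W\subseteq M$, which
proves the claim.

By (ii), $M$ is spanned by images of maps $f^*$, where $f$ runs through
correspondences from $X$ to powers of $X$ that lower the dimension of cycles by
at least $n$. We now argue as in Proposition~\ref{P:lift}, with $J$ the span of
the classes $\delta\circ f$, for $\delta\in\CH^*(X^k\times Y)$. Let
$\beta\in\CH^*(Y\times X)$ be such that ${}^t\beta$ is orthogonal to $J$. Each
$f\circ\beta$ is then numerically trivial, hence homologically trivial. So
$\beta^*M=0$, and $\beta^*\gamma^*=0$ by \eqref{E:image}. Thus ${}^t\beta$ is
orthogonal to $\gamma$, and we conclude that $[\gamma]\in J$. By
Theorem~\ref{T:inputs}(c), $\gamma$ is a sum of cycles $\delta\circ f$ with
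$\delta$ and $f$ symmetrically distinguished. Each $f$ kills $\CH_r(X)$ for
$r<n$, and (i) follows.
\end{proof}

\begin{rmk}
Condition (ii) includes the algebraicity of the Weil classes on simple abelian
varieties, of any dimension, whose endomorphism algebra is a definite quaternion
algebra over $\Q$. To our knowledge this is open in general. See
\cite{milne2026} for a report on the recent progress on abelian fourfolds and CM
abelian varieties.
\end{rmk}

\end{document}
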